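\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pat}{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Dihedral monodromy of cone spherical metrics via weighted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gendron and Tahar determined the conical angles of spherical metrics with dihedral monodromy, starting from their classification of the residues of Abelian and quadratic differentials. We give a short proof that does not assume this classification. Gluing cylinders reduces the construction to weighted plane graphs with at most one cycle, and these are built by elementary inductions. We also correct the list of realizable angles in two places.
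\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a genus $g$ and an array of angles $2\pi(\vartheta_{1},\dots,\vartheta_{n})$. One may ask whether a closed oriented surface of genus $g$ carries a metric of constant curvature with conical singularities of these angles. By the Gauss-Bonnet formula, the curvature has the sign of $2-2g+\sum(\vartheta_{i}-1)$. When this number is at most zero, such a metric always exists \cite{Mc,Tr}. When it is positive, there are further constraints, which involve the monodromy group of the metric, a subgroup of $\SO(3)$.

The monodromy is \textit{co-axial} if it fixes a point of the sphere, \textit{dihedral} if it preserves a pair of antipodal points, and \textit{strict dihedral} if it is dihedral and not co-axial. In genus zero, Mondello and Panov \cite{MP} treated the non co-axial metrics and Eremenko \cite{Er} the co-axial ones. Song, Cheng, Li and Xu \cite{SCLX} constructed metrics with dihedral monodromy from Strebel differentials. Gendron and Tahar \cite{GT} then described the angles of all such metrics, in every genus.

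The proof in \cite{GT} translates the problem into the existence of differentials with prescribed zeroes and residues, and takes the answer from \cite{GTab,GTquad}. Most of the difficulty lies in \cite{GTquad}, which combines explicit flat constructions, a stratification of the space of residues, the breaking up of zeroes and the bubbling of handles. More recently, Chen, Gendron, Prado and Tahar \cite{CGPT} counted by intersection theory the differentials with two zeroes and given residues on the sphere. They observe that recovering the non-existence cases from their formula leads to delicate combinatorial identities.

In this paper we prove the classification from the beginning. No result of \cite{Er,GT,GTab,GTquad} is assumed.

\subsection{Main results}

We keep the terminology of \cite{GT}. Points of angle $2\pi$ are not counted as singularities.

\begin{defn}
An array of $n=n_{E}+n_{O}+n_{N}$ angles is written
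$$2\pi(a_{1},\dots,a_{n_{E}},b_{1},\dots,b_{n_{O}},c_{1},\dots,c_{n_{N}}),$$
where the \textit{even} angles have $a_{i}\in\ZZ$ and $a_{i}\geq2$, the \textit{odd} angles have $b_{j}\in\frac12+\ZZ$, and the \textit{non-integer} angles have $c_{l}\notin\frac12\ZZ$. We assume $b_{1}\geq\dots\geq b_{n_{O}}$, and we set
$$J_{0}=\{1,\dots,2\lfloor n_{O}/2\rfloor\},\qquad T=\sum a_{i}+\sum_{j\in J_{0}}b_{j}.$$
\end{defn}

The first condition on the angles is the \textit{strengthened Gauss-Bonnet inequality} of \cite[Theorem~1.2]{GT}.

\begin{thm}\label{thm:GB}
The angles of a cone spherical metric with dihedral monodromy in genus~$g$ satisfy:
\begin{itemize}
\item $T\geq 2g+n-1$ if $n_{O}$ is even and $n_{N}=0$;
\item $T\geq 2g+n-2$ in all other cases.
\end{itemize}
\end{thm}

The full classification consists of Theorems~\ref{thm:highstrict} and~\ref{thm:highcoax} in positive genus, and Theorems~\ref{thm:zerocoax}, \ref{thm:four}, \ref{thm:three} and~\ref{thm:two} in genus zero. Four of them are the corresponding statements of \cite{GT}. The other two statements of \cite{GT} are not correct as they stand, and we prove amended versions.
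\begin{itemize}
\item On a torus, if all angles are even and $\sum(a_{i}-1)$ is even, the monodromy is never strict dihedral. In \cite{GT} this exception is listed only for $n=1$.
\item On a sphere with three odd angles, the arithmetic condition must be tested for two choices of a pair of odd angles, and not only for the two largest. Example~\ref{ex:three} gives a metric that \cite{GT} excludes.
\end{itemize}

The proof rests on two ideas. The first is that all cases reduce, by gluing cylinders, to trees and to plane graphs with a single odd cycle. The second is that two vertices of equal weight can be inserted in such a graph so that each side of the cycle grows equally, unless every edge has that same weight (Lemma~\ref{lem:pair}). Deleting equal pairs then leads to a graph with an empty side, to a graph with distinct weights, or to one of five small lists of weights.

Several ingredients are borrowed. The passage from metrics to differentials is that of \cite{Er,SCLX,GT}. The decomposition into strips is classical \cite{St}; see \cite{LX} for dihedral surfaces. Weighted trees appear as the connection graphs of \cite{GTab}, and the gluing of cylinders is used in \cite{Ta,GTab}. The covering argument in Proposition~\ref{prop:obs} is indicated in the introduction of \cite{GTquad}. The way of joining trees in Theorem~\ref{thm:ab} is due to Pakovich and Zvonkin \cite{PZ}. The statements of Sections~\ref{sec:twofaces} and~\ref{sec:diff} on the existence of differentials are special cases of results of \cite{Er,GTab,GTquad}; our contribution is their proof.

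The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:maps} relates spherical metrics, quadratic differentials and weighted maps.
\item Section~\ref{sec:twofaces} solves the case of plane maps with two odd faces.
\item Section~\ref{sec:diff} obtains all the other differentials we need by gluing.
\item Section~\ref{sec:GB} proves Theorem~\ref{thm:GB}.
\item Sections~\ref{sec:high} and~\ref{sec:zero} give the classification in positive genus and in genus zero, and compare it with \cite{GT}.
\end{itemize}

\section{From weighted maps to spherical metrics with dihedral monodromy}\label{sec:maps}

\subsection{Spherical structures and quadratic differentials}\label{sec:sph}

Let $F$ be a developing map of a metric with dihedral monodromy, chosen so that the preserved pair is $\{0,\infty\}\subset\mathbb{CP}^{1}$. The monodromy consists of \textit{rotations} $F\mapsto e^{i\theta}F$ and \textit{flips} $F\mapsto e^{i\theta}/F$. Hence the quadratic differential
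$$q=\left(\frac{dF}{2\pi iF}\right)^{2}$$
is well defined. It is \textit{primitive}, meaning that it is not the square of a $1$-form, exactly when the monodromy contains a flip.

Near a point of angle $2\pi\vartheta$, where $\vartheta=1$ is allowed, we have $F=M(z^{\vartheta})$ for a local coordinate $z$ and an isometry $M$ of the sphere. There are two cases.
\begin{itemize}
\item If $M(0)\in\{0,\infty\}$, then $q$ has a double pole. In the flat metric of $q$, this pole is the end of a cylinder whose closed geodesics are horizontal and have length $\vartheta$.
\item Otherwise the local monodromy fixes $M(0)$, so it is trivial or a flip. Then $2\vartheta\in\ZZ$ and $q$ has order $2\vartheta-2$. The flat metric also has angle $2\pi\vartheta$ at this point.
\end{itemize}
The first case occurs at least once, since otherwise $\bigl|\log|F|\bigr|$ would attain a maximum. From now on, \textit{pole} means double pole, and the other singularities of $q$ are called \textit{cone points}.

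\begin{defn}
A \textit{pattern} $(g;k;r)$ consists of a genus $g$, a list $k=(k_{1},\dots,k_{s})$ of positive integers different from $2$, and a non-empty list $r=(r_{1},\dots,r_{t})$ of positive real numbers, such that
\begin{equation}\label{eq:deg}
\sum(k_{i}-2)=4g-4+2t.
\end{equation}
A quadratic differential in genus $g$ \textit{realizes} the pattern if its singularities are cone points of angles $k_{i}\pi$ and poles whose cylinders are horizontal, of circumferences $r_{j}$.
\end{defn}

If $q=\omega^{2}$, each pole has a \textit{sign}, namely that of the period $\pm r_{j}$ of $\omega$ around it. These periods add up to zero.

\subsection{Weighted maps}

A \textit{weighted map} is a connected graph with positive weights on its edges, embedded in a closed oriented surface so that the faces are discs. Loops and multiple edges are allowed. The \textit{weight of a vertex} is the sum of the weights of its edges, a loop being counted twice. The \textit{degree of a face} is its number of sides.

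Replace each edge of weight $w$ by a vertical strip $[0,w]\times\mathbb{R}$, whose two ends correspond to the two ends of the edge. Cut each boundary line at height $0$. Every corner of the map then prescribes the gluing of two half-lines. We obtain a quadratic differential, in which a vertex of weight $r$ is a pole of circumference $r$ and a face of degree $k$ is a point of angle $k\pi$. It is a square if and only if the graph is bipartite, and the two colours are then the two signs. We say that the map realizes the pattern of this differential.

The transition maps of this flat surface are $z\mapsto\pm z+c$ with $c$ real. So $F=e^{2\pi iz}$ develops a spherical metric with dihedral monodromy, in which each strip becomes a lune. The angle is $2\pi r$ at a vertex of weight $r$, and $k\pi$ at the centre of a face of degree $k$. These are the hemispherical surfaces of \cite{GT}.

\begin{prop}\label{prop:strips}
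If a differential $q$ realizes a pattern, then so does a weighted map, which is bipartite if and only if $q$ is a square. If $q$ has a closed horizontal geodesic of length $\rho$, the monodromy of the spherical metric of this map contains the rotation of angle $2\pi\rho$.
\end{prop}

\begin{proof}
If $q$ has no cone point, it is an infinite cylinder and we take a single edge. Otherwise, choose a non-horizontal direction in which there is no saddle connection; only countably many directions are excluded. We call \textit{separatrices} the finitely many trajectories in this direction that start at a cone point.

Cut the cylinder of each pole along a closed horizontal geodesic, and let $K$ be the remaining compact part. A separatrix meets $\partial K$ at most once. An open arc of $\partial K$ between separatrices sweeps out an embedded band free of cone points. As $K$ has finite area, this band leaves $K$, so it is part of an infinite strip running from a pole to a pole. Each side of this strip contains a cone point, and only one because there is no saddle connection. The side therefore consists of two separatrices that end at poles, and such a separatrix is bordered by strips on both sides. It follows that the union of the closed strips is open and closed, so it is the whole surface.

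Take one trajectory in each strip as an edge, and weight it by the horizontal width of the strip. This is the required map. The trajectories can be oriented coherently exactly when the graph is bipartite. Finally, a closed horizontal geodesic of length $\rho$ crosses a cyclic sequence of strips of total width $\rho$, and returns with the same orientation of the trajectories. The loop that crosses the corresponding lunes has the stated monodromy.
\end{proof}

\subsection{Gluing cylinders}\label{sec:glue}

Consider two poles of the same circumference $\rho$, on one surface or on two. Cut both cylinders along closed horizontal geodesics and glue the two boundary circles. The two poles disappear, the other singularities are unchanged, and the seam is a closed horizontal geodesic of length $\rho$. If one of the differentials was primitive, so is the result. If the two poles belong to one square $\omega^{2}$, the result is a square when their signs are opposite, and is primitive when their signs are equal.

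One case is used repeatedly. Let $\rho=x_{1}+\dots+x_{m}$ with $m\geq2$ and all $x_{i}>0$. The plane star with centre of weight $\rho$ and leaves of weights $x_{i}$ has one face, of degree $2m$. Gluing its centre to a pole of circumference $\rho$ replaces that pole by $m$ poles of circumferences $x_{i}$ and creates a cone point of angle $2m\pi$. We call this \textit{splitting the pole}. It preserves the genus and the property of being a square, and the new poles have the sign of the old one.

\subsection{The patterns of an array of angles}

Fix a genus and an array of angles. For a set $J\subset\{1,\dots,n_{O}\}$ of even cardinality, let
$$N_{J}=\sum a_{i}+\sum_{j\in J}b_{j}+2-2g-n.$$
Let $k$ consist of the numbers $2a_{i}$ and the numbers $2b_{j}$ with $j\in J$. Let $r$ consist of the $b_{j}$ with $j\notin J$, the $c_{l}$, and $N_{J}$ entries equal to $1$. If $N_{J}\geq0$ and $r$ is non-empty, then \eqref{eq:deg} holds. In this case we say that the pattern $\Pat_{J}=(g;k;r)$ is \textit{defined}.

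\begin{prop}\label{prop:dict}
\begin{enumerate}
\item The array is realized with co-axial monodromy if and only if $\Pat_{\emptyset}$ is defined and is realized by a square.
\item If the array is realized with strict dihedral monodromy, then some $\Pat_{J}$ is defined and is realized by a primitive differential.
\item Suppose that some $\Pat_{J}$ is realized by a primitive differential with a closed horizontal geodesic of length $\rho\notin\ZZ$. Then the array is realized by a metric with strict dihedral monodromy containing the rotation of angle $2\pi\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a metric, take the differential $q$ of Section~\ref{sec:sph}, using a fixed axis in the co-axial case. Let $J$ index the odd singularities that are cone points of $q$. The cardinality of $J$ is even by \eqref{eq:deg}, and $J$ is empty if $q$ is a square. If an even singularity $a_{i}$ is a pole of $q$, split it into $a_{i}$ poles of circumference $1$. The resulting differential realizes $\Pat_{J}$, the number of entries $1$ being forced by \eqref{eq:deg}.

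Conversely, Proposition~\ref{prop:strips} turns a realization of $\Pat_{J}$ into a spherical metric with the given angles, since vertices of weight $1$ are regular points. For a square, the monodromy has no flip and is co-axial. In case (3), it contains a flip and a nontrivial rotation. The rotation fixes only $0$ and $\infty$, and the flip exchanges them, so the group is not co-axial.
\end{proof}

The geodesic required in (3) exists whenever $r$ has an entry outside $\ZZ$: it can be taken in the cylinder of that pole.

\section{Weighted maps with two faces}\label{sec:twofaces}

If the entries of a list $r=(r_{1},\dots,r_{t})$ are commensurable, its \textit{unit} is the largest real number $u$ of which they are all integer multiples, and we set
$$d=d(r)=\frac{1}{u}\sum r_{j}.$$
Otherwise we set $d(r)=\infty$. The list is \textit{thin} if $d\leq 2t-2$. In a thin list, the unit occurs at least twice as an entry. So a list is not thin if its smallest entry occurs only once, or if some entry is not a multiple of the smallest.

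For a pattern of genus zero in which exactly two of the $k_{i}$ are odd, say $k_{1}\geq k_{2}$, we consider two conditions.
\begin{itemize}
\item[(A)] Either $d<k_{1}$, or $d$ is even and $d<k_{1}+k_{2}$.
\item[(E)] We have $s=2$ and, up to order, $r=(P,Q,C,\dots,C)$ with $t-2$ entries $C$, where
\begin{itemize}
\item[(E1)] $k_{1}=k_{2}+2$ and $P=Q$, or
\item[(E2)] $k_{1}=k_{2}\geq3$ and one of $P,Q,C$ is the sum of the other two.
\end{itemize}
\end{itemize}
By \eqref{eq:deg} we have $k_{1}+k_{2}\leq2t$, with equality when $s=2$. Hence (A) implies that $r$ is thin. Also, $t$ is even in (E1) and odd in (E2).

A plane map with two faces of odd degree has a single cycle, of odd length $2c+1$. The trees hanging from the cycle are its \textit{branches}, and each can be drawn on either side. Write the face degrees as $2\alpha+1$ and $2\beta+1$. Then $\alpha$ and $\beta$ are obtained by adding $c$ to the number of vertices lying strictly on each side, and $\alpha+\beta=t-1$. We call such a map a \textit{graph of type $(\alpha,\beta)$} on the list $r$ of its vertex weights.

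\subsection{Obstructions}

\begin{prop}\label{prop:obs}
A pattern satisfying \textup{(A)} or \textup{(E)} is not realized.
\end{prop}

\begin{proof}
Let $q$ be a realization with $d<\infty$, and let $v_{1},v_{2}$ be its cone points of odd order. The double cover branched at these points is a sphere, on which $\omega=\sqrt{q}$ has all its periods in $u\ZZ$. So $H=\exp\bigl(\frac{2\pi i}{u}\int_{v_{1}}\omega\bigr)$ is a rational function of degree $d$, which the involution sends to $1/H$. The function $f=\frac12(H+1/H)$ descends to a function of degree $d$ on the original sphere. At $v_{i}$ it takes a value $\pm1$ with multiplicity $k_{i}$, and every other preimage of $\pm1$ has even multiplicity. Hence $k_{1}\leq d$. If $d$ is even, then $v_{1}$ and $v_{2}$ lie in the same fibre and $k_{1}+k_{2}\leq d$. This excludes (A).

By Proposition~\ref{prop:strips}, it remains to exclude (E) for weighted maps. Case (E2) reduces to (E1) by adding one leaf. If $Q=P+C$, hang a leaf of weight $C$ on the vertex $P$, and symmetrically if $P=Q+C$. If $C=P+Q$, hang a leaf of weight $P$ on the vertex $Q$.

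So consider a graph on $(P,P,1,\dots,1)$ with $t$ even and $|\alpha-\beta|=1$. Call the first two vertices \textit{special} and the others \textit{ordinary}. An ordinary leaf can only be attached to a vertex of weight greater than $1$, hence to a special vertex. This has two consequences. A branch without special vertices is a single leaf attached to a special vertex. A branch with $m$ vertices, exactly one of them special, consists of that vertex, some leaves attached to it, and a path to the cycle. It therefore hangs by an edge of weight $\phi^{m-1}(P)$, where $\phi(x)=|x-1|$.

Suppose that the special vertices have distinct nearest points on the cycle. The two arcs between these points have lengths of different parities. So we can delete an edge $e$ of the cycle and $2$-colour the remaining tree so that the special vertices get opposite colours. The two ends of $e$ have the same colour. The alternating sum of the vertex weights is then twice the weight of $e$, up to sign. It is also a sum of $t-2$ terms $\pm1$. So $e$ has weight at least $1$, and both its ends are special. This contradicts their colours.

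Thus both special vertices have the same nearest point $v$ on the cycle, and all branches hang from $v$.
\begin{itemize}
\item Suppose that $v$ is special. It carries $j$ ordinary leaves and a branch with $m$ vertices that contains the other special vertex. Then $P>j+\phi^{m-1}(P)\geq j+P-(m-1)$. So $|\alpha-\beta|\geq m-j\geq2$, a contradiction.
\item Suppose that $v$ is ordinary. Since $|\alpha-\beta|=1$, it carries two branches on opposite sides, whose sizes differ by one. They hang by edges of weights $y$ and $|y-1|$ for some $y$. These add up to at least $1$, which leaves no weight for the cycle.\qedhere
\end{itemize}
\end{proof}

\subsection{Blocks}

A \textit{block} on a list is a rooted tree with positive edge weights, whose vertices are labelled by the entries of the list. Each vertex must have the weight given by its label, except the root, whose weight falls short by a positive amount called the \textit{remainder}. A single entry $x$ is a block of remainder $x$. Two blocks of remainders $x>y$ \textit{merge} into a block of remainder $x-y$, by joining their roots with an edge of weight $y$. For example, merging distinct entries $x_{1}>x_{2}>\dots>x_{m}$, starting from the smallest, gives a block of remainder
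\begin{equation}\label{eq:alt}
x_{1}-x_{2}+x_{3}-\dots\in\,]0,x_{1}].
\end{equation}

\begin{lem}\label{lem:block}
There is a block on every list that is not thin.
\end{lem}

\begin{proof}
For $t\geq2$, it suffices to replace the smallest entry $u$ and some entry $y>u$ by $y-u$, so that the shorter list is not thin. A block on the shorter list then extends by a leaf of weight $u$.

If $u$ occurs once, let $y$ be the next smallest entry. Then $y-u$ is the only smallest entry of the new list. If $u$ is repeated, there is an entry $y>u$, because constant lists with $t\geq2$ are thin. Choose $y\notin u\ZZ$ if possible. Then $y-u$ is either the only smallest entry, or not a multiple of the smallest entry $u$. If all entries are in $u\ZZ$, then $d$ drops by two and $t$ drops by one.
\end{proof}

\begin{lem}\label{lem:three}
Divide $r$ into a block with $\alpha\geq1$ vertices and remainder $x$, a block with $\beta\geq1$ vertices and remainder $y$, and one more entry $z$. If none of $x,y,z$ is the sum of the other two, there is a graph of type $(\alpha,\beta)$ on $r$.
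\end{lem}

\begin{proof}
If $x,y,z$ satisfy the strict triangle inequalities, join the three roots in a triangle with weights $\frac12(x+y-z)$, $\frac12(y+z-x)$ and $\frac12(z+x-y)$. Otherwise one of them exceeds the sum of the other two. Attach the other two roots to that root, and use a loop to make up its weight. In both cases, draw what remains of the first block on the first side, and what remains of the second block on the second side. If the loop is at the root of one of these two blocks, draw the leaf $z$ on the side of that block.
\end{proof}

The next lemma settles five lists that the induction will not reach. Exponents denote repeated entries.

\begin{lem}\label{lem:five}
Each of the following lists carries a graph with $|\alpha-\beta|\leq1$:
\begin{enumerate}
\item $(Y,Z,Y+Z,x,x)$ with $x\notin\{Y,Z,Y+Z\}$;
\item $(Y^{3},Z^{3},Y+Z)$ with $Y>Z$ and $Y\neq2Z$;
\item $(Y^{3},Z^{3},Y-Z)$ with $Y>Z$ and $Y\neq2Z$;
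\item $(Y,Y,Z,Z,x,x)$ with $x>Y>Z$;
\item $(Y^{4},Z^{4})$ with $Y>Z$ and $Y\neq2Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{lem:three} to the blocks on $(Y,x)$ and $(Z,x)$ and the entry $Y+Z$. The remainders $|Y-x|$ and $|Z-x|$ differ by less than $Y+Z$. Their sum equals $Y+Z$ only for $x=0$ and $x=Y+Z$.

(2) Do the same, with each $x$ replaced by a block on $(Y,Z)$, of remainder $Y-Z$.

(3) Let $R=Y-Z$, so that $R\neq Z$. If $R<Z$, merging in the order written gives blocks on $(Z,Y,Y)$ and $(Z,R,Y)$ of remainders $Z$ and $2R$. Lemma~\ref{lem:three} applies with the last entry $Z$. If $R>Z$, the blocks on $(Y,Z)$, $(Y,Z)$ and $(R,Z,Y)$ have remainders $R$, $R$ and $2Z$. Join their roots in a triangle. Draw the first two branches on one side and the third on the other.

(4) and (5) Replace one $Y$ and one $Z$ by $Y-Z$. This gives a list as in (1) and (3) respectively. Then hang a leaf of weight $Z$ on the vertex $Y-Z$.
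\end{proof}

\subsection{Inserting a pair}

\begin{lem}\label{lem:pair}
Consider a pattern with $g=0$ and $k=(2\alpha+1,2\beta+1)$ that does not satisfy \textup{(A)}. Suppose that deleting $2i$ equal entries from $r$ leaves a list that carries a graph of type $(\alpha-i,\beta-i)$. Then $r$ carries a graph of type $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Scale the weights so that the deleted entries equal $1$. We insert them two at a time, each time raising both numbers of the type by one. Let $G$ be the current graph, with $t_{0}<t$ vertices and $t_{0}$ edges. If all its edges had weight $1$, then $r$ would have unit $1$ and $d=2t_{0}+(t-t_{0})$. This is an even number less than $2t$, so (A) would hold.

Hence some edge $e$ has weight $w\neq1$. Take $e$ on the cycle if possible, and otherwise as close to the cycle as possible. In the second situation, let $v_{0},\dots,v_{j+1}$ be the path that leaves the cycle at $v_{0}$ and ends with $e=v_{j}v_{j+1}$. The other edges of this path, and all edges of the cycle, then have weight $1$.

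\textit{Case 1: $w>1$ and $e$ has an end on the cycle.} Lower the weight of $e$ by $1$. Hang a leaf of weight $1$ at each end of $e$, one on each side of the cycle.

\textit{Case 2: $w>1$ and $e$ has no end on the cycle.} Here $j\geq1$. Delete the edge $v_{j-1}v_{j}$, and hang a leaf of weight $1$ at each of $v_{j-1}$ and $v_{j}$. Replace an edge $vv'$ of the cycle by the path $v,v_{j},v_{j+1},v'$, with weights $1,w-1,1$. The middle edge of this path is $e$. All old vertices keep their weights. Keep the branches on their sides, and draw the new leaves on the side where $e$ was. That side loses two vertices and gains two, while the cycle is longer by two.

\textit{Case 3: $w<1$ and $e$ is on the cycle.} Subdivide $e$ into three edges of weights $w,1-w,w$.

\textit{Case 4: $w<1$ and $e$ is not on the cycle.} Subdivide $e$ into two edges, of weight $1-w$ at $v_{j}$ and weight $w$ at $v_{j+1}$. Hang a leaf of weight $1$ at $v_{0}$, on the other side of the cycle. This adds $\varepsilon=1-2w$ to the weight of $v_{j}$ and $1$ to the weight of $v_{0}$. Change the weights along the path from $v_{j}$ to $v_{0}$ by $-\varepsilon,+\varepsilon,\dots$ in turn. Now only $v_{0}$ has the wrong weight. Its surplus is $2\eta=1+(-1)^{j}\varepsilon$, with $0<\eta<1$. Change the weights around the odd cycle, starting and ending at $v_{0}$, by $-\eta,+\eta,\dots,-\eta$. Every edge changed in these two steps had weight $1$ and has moved by less than $1$, so it remains positive.
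\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:twofaces}
A pattern with $g=0$ and $k=(2\alpha+1,2\beta+1)$ is realized if and only if it satisfies neither \textup{(A)} nor \textup{(E)}.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:obs}. For the converse, assume $\alpha\geq\beta$ and use induction on $\beta$. If $\beta=0$, then $d\geq k_{1}=2t-1$. Lemma~\ref{lem:block} gives a block on $r$, and we add a loop at its root. If $\alpha=\beta=1$, Lemma~\ref{lem:three} applies directly. So let $\beta\geq1$ and $\alpha\geq2$.

\textit{Distinct entries.} Suppose $r_{1}>r_{2}>\dots>r_{t}$ and take $z=r_{1}$. Divide the other entries into a set of size $\alpha$ containing $r_{2}$ and $r_{3}$, and a set of size $\beta$ containing $r_{4}$. By \eqref{eq:alt}, they carry blocks of remainders $x,y<z$. Lemma~\ref{lem:three} applies unless $x+y=z$. In that case exchange $r_{3}$ and $r_{4}$, which increases $x+y$ by $2(r_{3}-r_{4})$.

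\textit{Repeated entries.} We first find two equal entries whose deletion gives a pattern of type $(\alpha-1,\beta-1)$ that does not satisfy (A). Try the smallest repeated entry $x$, and suppose that the shorter list satisfies (A). Its unit $u$ is a repeated entry, so $u\geq x$. If $u=x$, then $r$ itself satisfies (A). So $u>x$, and $r$ consists of $x,x$ and multiples of $u$. Delete two entries $u$ instead. The smallest entry of the new list is $x$, and it occurs exactly twice. So this list is thin only if all its other entries equal $2x$. If there are no others, then $r=(x,x,u,u)$ satisfies (E1). If there are some, then $u=2x$ and $d(r)=2t-2$, so $r$ satisfies (A). Both are excluded, and the pair exists.

Call this pair $x,x$. If the shorter list does not satisfy (E) either, we conclude by induction and Lemma~\ref{lem:pair}. Otherwise $r=(P,Q,C^{m},x,x)$, where $(P,Q,C^{m})$ satisfies (E). Since $r$ does not satisfy (E), we have $m\geq1$ and $x\neq C$, and also $P\neq C$ in case (E1). By Lemma~\ref{lem:pair}, it is enough to reach a list of Lemma~\ref{lem:five} by deleting pairs of entries $C$.

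If $x\notin\{P,Q\}$, we reach the list (1) in case (E2) and the list (4) in case (E1). Now suppose $x=P$, up to exchanging $P$ and $Q$. Then $m\geq3$, since otherwise $r$ would satisfy (E) with $x$ in the role of $C$. We reach $(x^{3},C^{3},Q)$ in case (E2) and $(x^{4},C^{4})$ in case (E1). These are the lists (2), (3) and (5), provided that neither of $x,C$ is twice the other.

Suppose that one is twice the other, and take the smaller as the unit. Then $r$ has at least three entries $1$, and its other entries are at most $2$, except that $Q$ may equal $3$. So $d\leq2t-2$. Moreover $d$ is even, because $r$ consists of equal pairs and possibly a triple in which one entry is the sum of the other two. This is (A), which is excluded.
\end{proof}

\section{Differentials with prescribed singularities}\label{sec:diff}

\subsection{Quadratic differentials}

By \eqref{eq:deg}, the number of odd $k_{i}$ is even. On the sphere, a differential is primitive exactly when this number is positive.

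\begin{thm}\label{thm:quad0}
A pattern of genus zero with exactly two odd $k_{i}$ is realized if and only if it satisfies neither \textup{(A)} nor \textup{(E)}. A pattern of genus zero with at least four odd $k_{i}$ is always realized, by a differential with a closed horizontal geodesic of irrational length.
\end{thm}

\begin{proof}
\textit{Two odd $k_{i}$.} By Proposition~\ref{prop:obs} and Theorem~\ref{thm:twofaces}, we may assume that $s\geq3$ and that (A) fails. Let $t'=\frac12(k_{1}+k_{2})$, so that $t-t'=\sum_{i\geq3}(\frac12k_{i}-1)$. It suffices to replace $t-t'+1$ entries of $r$ by their sum, so that the new list satisfies neither (A) nor (E) for $k=(k_{1},k_{2})$. Theorem~\ref{thm:twofaces} realizes the new list, and successive splittings restore the summed entries and create the even cone points.

First sum the largest entries, and call the sum $\rho$ and the new list $r'$. The entry $\rho$ is at least twice any other entry of $r'$. So (E1) fails, and (E2) can hold only if $r'=(\rho,\frac{\rho}{2},\dots,\frac{\rho}{2})$. In that case $d(r')=t'+1$ is even and less than $2t'$, so (A) holds too. We are therefore done unless $r'$ satisfies (A).

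Suppose that it does, and scale its unit to $1$. At least two entries of $r'$ equal $1$. Since $r$ does not satisfy (A), one of the summed entries, say $y$, is not an integer. Exchange $y$ with an entry $1$ of $r'$. The new list $r''$ has two non-integer entries $y$ and $y'=\rho-y+1$, both greater than $1$. Its other entries are integers, and one of them is $1$. So $r''$ is not thin and does not satisfy (A).

If $r''$ satisfied (E), its integer entries would all equal $1$, and $|y-y'|$ would be $0$ for even $t'$ and $1$ for odd $t'$. Then
$$d(r')=y+y'+t'-2\equiv 2y \pmod 2,$$
so $d(r')$ would be odd. Under (E), $k_{1}$ is the least odd integer that is at least $t'$, and hence $d(r')\geq k_{1}$. This contradicts (A) for $r'$. So $r''$ is the required list.

\textit{At least four odd $k_{i}$.} We use induction on their number. Let $2\alpha+1$ and $2\beta+1$ be the two smallest. Either both equal $1$, or all the other $k_{i}$ are at least $3$. In both cases \eqref{eq:deg} gives $\alpha+\beta\leq t$. Choose $\alpha+\beta$ entries of $r$ and an irrational number $\rho>\sum r_{j}$. A vertex of weight $\rho$, carrying a loop and the chosen entries as leaves, gives a graph of type $(\alpha,\beta)$.

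Remove these two $k_{i}$ and the chosen entries from the pattern, and add the entry $\rho$. The result is again a pattern. One of its entries exceeds the sum of the others, so it is not thin and does not satisfy (E). It is therefore realized, by the first part or by induction. Now glue the two poles of circumference $\rho$.
\end{proof}

In positive genus there are two exceptional families.

\begin{prop}\label{prop:torus}
Let $g=1$, let $t$ be even, and let all entries of $r$ be equal. If $k=(2t+2)$ or $k=(t+3,t+1)$, the pattern is not realized by a primitive differential.
\end{prop}

\begin{proof}
Otherwise it is realized by a non-bipartite map $G$, whose vertices we scale to weight $1$. This map has no leaf, so all its edge weights are less than $1$. We claim that
\begin{equation}\label{eq:star}
\text{$G-e$ is not bipartite, for any edge $e$.}
\end{equation}
Indeed, in a $2$-colouring of $G-e$, the ends of $e$ would have the same colour. Twice the weight of $e$ would then be a sum of $t$ terms $\pm1$, hence an even integer, which is impossible.

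If $G$ has one face, it has $t+1$ edges and is a subdivided theta graph or figure eight. In a theta graph, two of the three paths have the same parity, and we delete an edge of the third. In a figure eight with an odd number of edges, only one cycle is odd, and we delete one of its edges. Both cases contradict \eqref{eq:star}.

Now let $G$ have faces $f_{1},f_{2}$ of degrees $t+3$ and $t+1$. Let $\ell_{i}$ be the number of edges with $f_{i}$ on both sides, so that $\ell_{1}=\ell_{2}+1$. Choose an edge $e$ with $f_{1}$ on both sides, and a simple closed curve that meets $G$ only by crossing $e$ once. Suppose that this curve bounds a disc. As $G$ has no leaf, the part of $G$ in the disc is a cycle around $f_{2}$ with a path leading to $e$. Then $\ell_{2}=0$, while $e$ and the edges outside the disc give $\ell_{1}\geq2$. This is a contradiction.

So the curve is non-separating. Cutting along it, we see $G-e$ as a connected plane graph with three faces: $f_{2}$ and two parts $f',f''$ of $f_{1}$. It is a theta graph, a figure eight, or two cycles joined by a path, together with pendant paths in $f'$ and $f''$ that lead to the ends of $e$. If $\ell_{2}>0$, it must be two cycles around $f'$ and $f''$, joined by a path of length $\ell_{2}$. If $\ell_{2}=0$, then $\ell_{1}=1$ and every edge of $G-e$ has $f_{2}$ on exactly one side, so it is a figure eight around $f'$ and $f''$. In both cases, $G$ consists of two cycles $Z',Z''$ and two paths between them, of lengths $\ell_{1}$ and $\ell_{2}\geq0$.

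Since $|Z'|+|Z''|+2\ell_{2}=t+1$, we may assume that $Z'$ is odd and $Z''$ is even. Take a $2$-colouring of $Z''$. Its two colour classes have the same total weight, and the edges of $Z''$ contribute equally to both. So the two paths meet $Z''$ at vertices of opposite colours. Extend the colouring along the paths. As $\ell_{1}-\ell_{2}$ is odd, their ends on $Z'$ receive the same colour. These ends divide $Z'$ into an odd arc and an even arc, possibly of length zero. Deleting an edge of the odd arc contradicts \eqref{eq:star}.
\end{proof}

\begin{thm}\label{thm:quadg}
Every pattern with $g\geq1$, other than those of Proposition~\ref{prop:torus}, is realized by a primitive differential. This differential can be chosen with a closed horizontal geodesic whose length is irrational if $g\geq2$ or some $k_{i}$ is odd, and equals $\frac12\sum r_{j}$ otherwise.
\end{thm}

\begin{proof}
Suppose first that $g=1$ and all $k_{i}$ are even. Replace the largest entries of $r$ by their sum, so as to leave a list $r'$ with $\frac12k_{1}-1$ entries. By splitting, it suffices to realize $(1;(k_{1});r')$. The list $r'$ is non-constant or has odd length. This holds by hypothesis if $s=1$, and by construction if $s\geq2$.

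Let $\rho=\frac12\sum r_{j}$. We can order $r'$ so that no partial sum equals $\rho$. Indeed, if $r'$ divides into two halves of sum $\rho$, it is non-constant, so there are entries $x<y$ in different halves. Put $x$ last in the first half and $y$ first in the second half, and exchange them.

Now take two new vertices of weight $\rho$. Join both to the entry at which the partial sums pass $\rho$. Attach the earlier entries as leaves to the first new vertex, and the later entries to the second. This is a weighted tree, with one face of degree $k_{1}$, in which the two new vertices have the same colour. Gluing their poles gives a primitive differential on a torus.

In the remaining cases, choose $\rho>\sum r_{j}$ with $\rho$ and $\rho/r_{1}$ irrational. It suffices to realize $(g-1;k;(r,\rho,\rho))$ by a primitive differential and to glue the two new poles. For $g\geq2$ this is possible by induction, because the new list is non-constant. For $g=1$ we apply Theorem~\ref{thm:quad0}. Condition (A) fails because $d=\infty$. Condition (E2) fails because the largest entry occurs exactly twice. Condition (E1) holds only if $r$ is constant, $t$ is even and $k=(t+3,t+1)$, which is excluded.
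\end{proof}

\subsection{Abelian differentials}

\begin{thm}\label{thm:ab}
Consider a pattern in which all $k_{i}$ are even, and signs such that $\sum\pm r_{j}=0$. The pattern is realized by a square with these signs if and only if $g\geq1$ or $d(r)\geq k_{i}$ for all~$i$.
\end{thm}

\begin{proof}
Let $g=0$ and $k_{1}\geq\dots\geq k_{s}$. If $\omega^{2}$ realizes the pattern and $d<\infty$, the rational function $\exp\bigl(\frac{2\pi i}{u}\int\omega\bigr)$ has degree $\frac12d$ and a point of multiplicity $\frac12k_{1}$. So the condition is necessary. We prove the converse by induction on $s$. For $s=0$, take a single edge.

For $s=1$ we have $k_{1}=2t-2$, and we need a weighted tree. Join a positive and a negative entry by an edge whose weight is the smaller of the two, and repeat with what is left. This produces a forest. Suppose that edges $v^{+}v^{-}$ and $w^{+}w^{-}$ in different components have weights $x<y$. Replace the first by edges $v^{+}w^{-}$ and $w^{+}v^{-}$ of weight $x$, and lower the second to $y-x$. This joins the two components. We end with a tree, or with a disconnected forest whose edges all have the same weight. The second outcome gives $d\leq2(t-2)<k_{1}$, which is excluded.

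For $s\geq2$, let $m=\frac12k_{s}$. Then $m\leq t/2$ by \eqref{eq:deg}, so there are $m$ entries of the same sign. Replace them by their sum, to get a list $r'$ with $t'$ entries, and note that $k_{1}\leq2t'-2$. If $d(r')\geq k_{1}$, we conclude by induction and splitting.

Otherwise $d(r')\leq2t'-4$, since $d(r')$ is even. So the unit $u$ of $r'$ occurs at least four times. As $d(r)\neq d(r')$, some summed entry $y$ is not a multiple of $u$. The sum is not the only entry of its sign in $r'$, for then $d(r')\geq2(t'-1)$. Exchange $y$ with another entry of that sign. The new list $r''$ contains $u$ and $y$, so its unit, if it has one, is less than $u$. At most two of its entries are less than $u$. Hence $d(r'')\geq2t'-2\geq k_{1}$, and we conclude as before.

For $g\geq1$, add two entries $\rho$ of opposite signs, with $\rho/r_{1}$ irrational. Realize the resulting pattern in genus $g-1$, and glue the two new poles.
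\end{proof}

\section{Strengthened Gauss-Bonnet inequality}\label{sec:GB}

We have $N_{J_{0}}=T+2-2g-n$. The list of $\Pat_{J_{0}}$ consists only of entries $1$ exactly when $n_{O}$ is even and $n_{N}=0$. So the strengthened Gauss-Bonnet inequality says precisely that $\Pat_{J_{0}}$ is defined.

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
By Proposition~\ref{prop:dict}, some $\Pat_{J}$ is defined. If $J=J_{0}$, we are done. Otherwise $N_{J_{0}}\geq N_{J}\geq0$, and the first inequality is strict when $n_{O}$ is even. So $\Pat_{J_{0}}$ is defined in all cases.
\end{proof}

\section{Spherical structures in higher genus}\label{sec:high}

\subsection{Strict dihedral case}

\begin{prop}\label{prop:exc1}
On a torus, the following arrays are not realized with strict dihedral monodromy, where $m\geq1$ and $c\notin\frac12\ZZ$:
\begin{enumerate}
\item $2\pi(2m+1,c,\dots,c)$ with $2m$ entries $c$;
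\item $2\pi(m+\frac32,m+\frac12,c,\dots,c)$ with $2m$ entries $c$;
\item $2\pi(m+\frac32,m+\frac12)$;
\item $2\pi(a_{1},\dots,a_{n})$ with all angles even and $\sum(a_{i}-1)$ even.
\end{enumerate}
\end{prop}

\begin{proof}
In the first three cases, the only defined pattern is $\Pat_{J_{0}}$, and Proposition~\ref{prop:torus} excludes it.

In case (4), suppose that the monodromy contains a flip, and let $q$ be the differential of the metric. The local monodromies are trivial, so the monodromy factors through the homology of the torus. Choose a basis of simple closed curves $\gamma,\delta$, avoiding the singularities of $q$, such that $\gamma$ acts by a rotation and $\delta$ by a flip. On the annulus obtained by cutting along $\gamma$, the form $\sqrt{q}$ is single-valued, with opposite determinations on the two copies of $\gamma$. The residue theorem gives
$$2\int_{\gamma}\sqrt{q}=\sum\pm r_{j}.$$
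The circumferences $r_{j}$ are integers. Their sum is unchanged by splitting, so it equals $N_{\emptyset}=\sum(a_{i}-1)$, which is even. Hence $\int_{\gamma}\sqrt{q}\in\ZZ$ and $\gamma$ acts trivially. The monodromy is generated by one flip, so it is co-axial.
\end{proof}

\begin{thm}\label{thm:highstrict}
Let $g\geq1$. An array is realized in genus $g$ with strict dihedral monodromy if and only if it satisfies the strengthened Gauss-Bonnet inequality and, when $g=1$, is not listed in Proposition~\ref{prop:exc1}.
\end{thm}

\begin{proof}
Only sufficiency remains. The pattern $\Pat_{J_{0}}$ is defined. Suppose that it is one of those of Proposition~\ref{prop:torus}. Its list is then constant, with at least two entries. So $n_{O}$ is even, since otherwise exactly one entry would lie in $\frac12+\ZZ$. The entries are thus all non-integer angles, or all equal to $1$. With one cone point, this gives case (1) or (4) of Proposition~\ref{prop:exc1}. With two, it gives case (2) or (3).

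So Theorem~\ref{thm:quadg} applies, and Proposition~\ref{prop:dict} only requires a closed horizontal geodesic of length outside $\ZZ$. If $g\geq2$ or $n_{O}\geq2$, there is one of irrational length. If $n_{O}=1$ or $n_{N}\geq1$, there is one around a pole. Otherwise $g=1$ and all angles are even. There is then one of length $\frac12\sum(a_{i}-1)$, which is not an integer because case (4) is excluded.
\end{proof}

\subsection{Co-axial case}

Let $x_{1},\dots,x_{p}$ denote the numbers $b_{j}$ and $c_{l}$ taken together, and let $N_{\emptyset}=\sum a_{i}+2-2g-n$ as before.

\begin{thm}\label{thm:highcoax}
Let $g\geq1$. An array is realized in genus $g$ with co-axial monodromy if and only if:
\begin{enumerate}
\item for some choice of signs, $K=\sum\pm x_{j}$ is a nonnegative integer and $N_{\emptyset}-K$ is nonnegative and even;
\item $N_{\emptyset}>0$ if $p=0$.
\end{enumerate}
\end{thm}

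\begin{proof}
The list of $\Pat_{\emptyset}$ consists of the $x_{j}$ and $N_{\emptyset}$ entries $1$. The two conditions say that this pattern is defined and that its entries can be given signs with sum zero. Apply Proposition~\ref{prop:dict} and Theorem~\ref{thm:ab}.
\end{proof}

\subsection{Comparison}

Theorem~\ref{thm:highcoax} is \cite[Theorem~5.3]{GT}. Theorem~\ref{thm:highstrict} is \cite[Theorem~5.2]{GT}, except that family (4) appears there only for $n=1$. For one singularity, this parity phenomenon is known from the Liouville equation on a torus \cite{CLW}.

The smallest additional array is $(4\pi,4\pi)$. Its pattern is realized by a primitive differential, but the resulting monodromy has order two and so fixes another axis. If one asks only that the monodromy exchange the two points of some preserved pair, then Proposition~\ref{prop:torus} and Theorem~\ref{thm:quadg} give exactly the list of \cite{GT}.

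\section{Spherical structures in genus zero}\label{sec:zero}

\subsection{Co-axial case}

The following is Eremenko's theorem \cite{Er}, recalled in \cite[Theorem~6.1]{GT}. We include the case $p=0$.

\begin{thm}\label{thm:zerocoax}
An array is realized on the sphere with co-axial monodromy if and only if it satisfies conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:highcoax} with $g=0$, and
$$d(x_{1},\dots,x_{p},1,\dots,1)\geq2a_{i}\quad\text{for all }i,$$
where the list has $N_{\emptyset}$ entries equal to $1$.
\end{thm}

\begin{proof}
Argue as for Theorem~\ref{thm:highcoax}, using the case $g=0$ of Theorem~\ref{thm:ab}.
\end{proof}

\subsection{Strict dihedral case}

\begin{lem}
A metric on the sphere with strict dihedral monodromy has $n_{O}\geq2$ and $n_{O}+n_{N}\geq3$.
\end{lem}

\begin{proof}
A primitive differential on the sphere has at least two cone points of odd order, so $n_{O}\geq2$. The monodromy is generated by loops around the singularities, whose product is trivial. If at most two of these loops act nontrivially, the group is cyclic and hence co-axial.
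\end{proof}

\subsubsection{At least four odd singularities}

\begin{thm}\label{thm:four}
An array with $n_{O}\geq4$ is realized on the sphere with strict dihedral monodromy if and only if it satisfies the strengthened Gauss-Bonnet inequality. The monodromy can then be chosen infinite.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:GB}. Conversely, Theorem~\ref{thm:quad0} realizes $\Pat_{J_{0}}$ with a closed horizontal geodesic of irrational length, and Proposition~\ref{prop:dict} applies.
\end{proof}

\subsubsection{Three odd singularities}

We write $\Pat_{ij}$ and $N_{ij}$ for $J=\{i,j\}$. Thus $N_{ij}=\sum a_{h}+b_{i}+b_{j}+2-n$. The list $v_{ij}$ of $\Pat_{ij}$ consists of the third odd number $b_{l}$, the non-integer numbers $c_{1},\dots,c_{n_{N}}$, and $N_{ij}$ entries $1$. Since $b_{l}\notin\ZZ$, Proposition~\ref{prop:dict} shows that the array is realized with strict dihedral monodromy if and only if some $\Pat_{ij}$ is defined and realized.

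\begin{prop}\label{prop:exc3}
Let $m\geq1$, $b_{3}\leq m+\frac12$ and $c,c'\notin\frac12\ZZ$, and suppose that one of $b_{3},c,c'$ is the sum of the other two. The array $2\pi(m+\frac12,m+\frac12,b_{3},c,\dots,c,c')$, with $2m-1$ entries $c$, is not realized on the sphere with strict dihedral monodromy.
\end{prop}

\begin{proof}
Here $N_{12}=0$. So every defined pattern coincides with $\Pat_{12}$, which satisfies (E2).
\end{proof}

\begin{thm}\label{thm:three}
An array with $n_{O}=3$ is realized on the sphere with strict dihedral monodromy if and only if it is not listed in Proposition~\ref{prop:exc3} and, for $j=2$ or for $j=3$:
\begin{itemize}
\item $N_{1j}\geq0$;
\item $d(v_{1j})\geq2b_{1}$;
\item $d(v_{1j})\geq2b_{1}+2b_{j}$ if $d(v_{1j})$ is even.
\end{itemize}
\end{thm}

\begin{proof}
The three conditions say that $\Pat_{1j}$ is defined and does not satisfy (A). Suppose that $\Pat_{1j}$ satisfies (E). Exactly one entry of $v_{1j}$ lies in $\frac12+\ZZ$, so we are in case (E2), with $n_{E}=0$ and $b_{1}=b_{j}$. This entry is one of $P,Q,C$. Neither of the other two equals $1$, for the last one would then lie in $\frac12+\ZZ$ as well. So $N_{1j}=0$, and the array is listed in Proposition~\ref{prop:exc3}.

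By Theorem~\ref{thm:quad0}, it remains to see that $\Pat_{23}$ gives nothing new. Suppose that it is defined and differs from $\Pat_{12}$. Then $N_{12}=N_{23}+b_{1}-b_{3}>0$, so $\Pat_{12}$ is defined and does not satisfy (E). The list $v_{12}$ has the same sum as $v_{23}$, which is at least $b_{1}$. It contains $1$ and $b_{3}$, so its unit, if it has one, is $\frac{1}{2M}$ for an integer $M\geq1$. If $M=1$, then $n_{N}=0$ and $d(v_{12})$ is odd and at least $2b_{1}$. If $M\geq2$, then $d(v_{12})\geq4b_{1}\geq2b_{1}+2b_{2}$. In every case (A) fails, so $\Pat_{12}$ is realized.
\end{proof}

\begin{ex}\label{ex:three}
For the array $2\pi(\frac92,\frac32,\frac12,\frac14,\frac14,\frac14,\frac14)$ we have $v_{12}=\frac14(2,1,1,1,1,4)$. So $d(v_{12})=10<12$, and the test fails for $j=2$. It succeeds for $j=3$, where $v_{13}=\frac14(6,1,1,1,1)$. Explicitly, take one vertex with a loop of weight $\frac14$ and four leaves of weight $\frac14$, all outside the loop. This vertex has weight $\frac32$, and the two faces have degrees $9$ and $1$.
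\end{ex}

\subsubsection{Two odd singularities}

\begin{thm}\label{thm:two}
Consider an array with $n_{O}=2$ and $n_{N}\geq1$. It is realized on the sphere with strict dihedral monodromy if and only if $T\geq n-2$ and the list $v=(c_{1},\dots,c_{n_{N}},1,\dots,1)$, with $T+2-n$ entries $1$, satisfies the following conditions:
\begin{enumerate}
\item $d(v)\geq2b_{1}$, and $d(v)\geq2b_{1}+2b_{2}$ if $d(v)$ is even;
\item if $n_{E}=0$ and $b_{1}=b_{2}+1$, then $v$ is not, up to order, of the form $(P,P,C,\dots,C)$;
\item if $n_{E}=0$ and $b_{1}=b_{2}\geq\frac32$, then $v$ is not, up to order, of the form $(P,Q,C,\dots,C)$ with one of $P,Q,C$ equal to the sum of the other two.
\end{enumerate}
\end{thm}

\begin{proof}
A primitive differential requires $J=\{1,2\}$, and $v$ is the list of $\Pat_{J}$. Its entry $c_{1}$ is not an integer. The three conditions are the negations of (A), (E1) and (E2). Apply Proposition~\ref{prop:dict} and Theorem~\ref{thm:quad0}.
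\end{proof}

\subsection{Comparison}

Theorem~\ref{thm:four} is \cite[Theorem~6.3]{GT} and Theorem~\ref{thm:two} is \cite[Theorem~6.10]{GT}. Sorting the lists in conditions (2) and (3) according to which of $P,Q,C$, if any, equals $1$ gives the families of \cite[Propositions~6.8 and~6.9]{GT}.

Theorem~\ref{thm:three} replaces \cite[Theorem~6.5]{GT}, where only $j=2$ is tested. Example~\ref{ex:three} shows that the test for $j=3$ is needed. Proposition~\ref{prop:exc3} is \cite[Proposition~6.4]{GT}, in which the inequality $l\geq k$ should read $l\leq k$.

\end{document}
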